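\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\CT}{CT}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The $A_2$ Rogers-Ramanujan identities with linear terms]
{The $A_2$ Rogers-Ramanujan identities with linear terms, and their analogues in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the five $A_2$ Rogers-Ramanujan identities to a three-parameter family of
Garrett-Ismail-Stanton type. The family fills a half-space of parameters, and we show that
any further member must lie on a single plane. The identities come from an explicit formula,
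with a finite version, which we prove in type $A_{r-1}$ for every $r\ge2$ and every modulus
$kr\pm1$ with $k\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$, $(a_1,\ldots,a_s;q)_n=\prod_i(a_i;q)_n$ and
$(q)_n=(q;q)_n$, with $1/(q)_n=0$ for $n<0$. The Rogers-Ramanujan identities say that
$\sum_{n\ge0}q^{n^2+jn}/(q)_n$ equals $1/(q,q^4;q^5)_\infty$ for $j=0$ and
$1/(q^2,q^3;q^5)_\infty$ for $j=1$. Garrett, Ismail and Stanton \cite{GIS} evaluated this sum
for every $j\ge0$, as a combination of the two products with explicit Laurent polynomial
coefficients. For similar extensions of the Andrews-Gordon identities, see \cite{BP,BD}.

Our subject is the same question in higher rank. For integers $a,b,c$ with $c\ge0$, let
\[
S(a,b,c)=\sum_{n_1\ge0}\sum_{n_2=0}^{2n_1+c}
\frac{q^{n_1^2+n_2^2-n_1n_2+an_1+bn_2}}{(q)_{n_1}}\gauss{2n_1+c}{n_2},
\qquad \gauss ni=\frac{(q)_n}{(q)_i(q)_{n-i}},
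\]
and let
\begin{align*}
R_1&=\frac1{(q^2,q^3,q^3,q^4,q^4,q^5;q^7)_\infty},&
R_2&=\frac1{(q,q^2,q^3,q^4,q^5,q^6;q^7)_\infty},\\
R_3&=\frac1{(q,q^2,q^2,q^5,q^5,q^6;q^7)_\infty},&
R_4&=\frac1{(q,q,q^3,q^4,q^6,q^6;q^7)_\infty}.
\end{align*}
The $A_2$ Rogers-Ramanujan identities are
\begin{equation}\label{five}
\begin{gathered}
S(1,1,0)=R_1,\qquad S(0,1,0)=S(1,0,1)=R_2,\\
S(0,1,1)=R_3,\qquad S(0,0,0)=R_4.
\end{gathered}
\end{equation}
Four of them are due to Andrews, Schilling and Warnaar \cite{ASW}. Corteel and Welsh \cite{CW}
proved all five, along with finite versions that count cylindric partitions.

Other moduli in type $A_2$ have since been treated in \cite{CDU,W1,KR,W2,CNTW}. Huang, Lau and
Ono \cite{HLO} proved a conjecture of Huang, Jiang and Oblomkov \cite{HJO}, which gives one
identity of type $A_{r-1}$, with a finite version, for each modulus prime to $r$. These works vary
the modulus and the rank. Here we also let the linear terms grow without bound, which to our
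knowledge has not been done even for the sums in \eqref{five}.

For $\zeta\in\Z^r$ put $\|\zeta\|^2=\zeta\cdot\zeta$ and
\[
\Pi_M(\zeta)=\frac{(q^M;q^M)_\infty^{r-1}}{(q)_\infty^{r-1}}
\prod_{i<j}(q^{\zeta_i-\zeta_j},q^{M-\zeta_i+\zeta_j};q^M)_\infty.
\]
This is zero or, up to a sign and a power of $q$, one of finitely many products. For $r=3$ and
$M=7$ these are $R_1,\ldots,R_4$. For a partition $\kappa$ with at most $r$ parts, the
$q$-Whittaker polynomial is
\[
W_\kappa(x;q)=\sum\prod_{i=1}^r x_i^{|\kappa^{i}|-|\kappa^{i-1}|}
\prod_{l=1}^{i-1}\gauss{\kappa^{i}_l-\kappa^{i}_{l+1}}{\kappa^{i}_l-\kappa^{i-1}_l},
\]
summed over the Gelfand-Tsetlin patterns $\emptyset=\kappa^0,\kappa^1,\ldots,\kappa^r=\kappa$.

\begin{thm}\label{main}
Let $\mathcal R$ be the $\Z[q,q^{-1}]$-span of $R_1,R_2,R_3,R_4$.
\begin{enumerate}
\item[(i)] If $a\le b+c$, then $S(a,b,c)\in\mathcal R$.
\item[(ii)] If $b\ge0$ and $j=c-a\ge0$, then
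\[
S(a,b,c)=\sum_{\nu,\beta}
\frac{w_\nu\,(q)_j\,q^{\|\nu\|^2-(b+c)^2-c^2+\beta\cdot\nu+(\|\beta\|^2-j^2)/2}}
{(q)_{\beta_1}(q)_{\beta_2}(q)_{\beta_3}}\,\Pi_7\bigl(2\nu+\beta+(4,2,0)\bigr),
\]
where $W_{(b+c,c,0)}(x;q)=\sum_\nu w_\nu x^\nu$ and $\beta\in\Z_{\ge0}^3$ has sum $j$.
\item[(iii)] The sums with $a>b+c$ that lie in $\mathcal R$, if there are any, all have the same
value of $a-b-c$.
\end{enumerate}
\end{thm}

Every case of (i) reduces to (ii) by two explicit recurrences, and we recover all of
\eqref{five} in this way. Some further cases of (ii) are
\begin{equation}\label{ex}
\begin{aligned}
S(0,2,0)&=q^{-1}(R_2-R_1),& S(0,3,0)&=q^{-4}\bigl(R_2-(1+q)R_3+qR_4\bigr),\\
S(1,1,1)&=q^{-1}(R_4-R_3),& S(-1,0,0)&=R_2+R_3+R_4.
\end{aligned}
\end{equation}

We now describe the result in general rank. Fix $r,k\ge2$ and $\epsilon=\pm1$, and put
\[
m=k-1,\qquad M=kr+\epsilon,\qquad t=q^\epsilon,\qquad \rho=(r-1,\ldots,1,0).
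\]
Our lattice paths have up steps $(x,\ell)\to(x+1,\ell+m)$ and down steps
$(x,\ell)\to(x,\ell-1)$. We call $\ell$ the level, and write $(x,\ell)\prec(x',\ell')$ if
$\ell<\ell'$, or if $\ell=\ell'$ and $x<x'$. For $1\le s\le r$, an \emph{admissible path of
size $s$} is:
\begin{itemize}
\item if $\epsilon=1$, a path from $(0,0)$ to $(s,0)$ with no negative level;
\item if $\epsilon=-1$, a path from $(r-s,0)$ to $(r,0)$ whose other vertices have positive level.
\end{itemize}

Let $\lambda$ be a partition with $N$ parts, all at most $r$, of which $N_s$ equal $s$. Write
$\lambda'$ for its conjugate and $b_\lambda(q)=\prod_s(q)_{N_s}$. Given admissible paths of sizes
$\lambda_1,\ldots,\lambda_N$, let $f_e$ be the number of them that use the edge $e$. We call
$f=(f_e)$ a \emph{flow of type $\lambda$}. Thus flows are the nonnegative integer solutions of a
finite system of conservation equations. The flow determines the number $f_v$ of paths through a
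vertex $v$, and the numbers $u_v$ and $d_v$ of up and down steps ending at $v$. Set
\[
E(f)=m\sum_{i<j}\lambda'_i\lambda'_j-\sum_{v\preceq v'}u_vd_{v'},\qquad
\Gamma(f)=\frac{\prod_v(q)_{f_v}}{(q)_N\prod_e(q)_{f_e}}.
\]
Grouping each vertex with its incoming edges (if $\epsilon=1$) or its outgoing edges (if
$\epsilon=-1$) writes $\Gamma(f)$ as a product of Gaussian polynomials. Call $f$ \emph{reduced}
if $f_{(r,rm)}=0$. For a partition $\mu$ with parts smaller than $r$, let
\[
g_{\mu,n}=\frac1{(q)_n}\sum_f q^{E(f)}\Gamma(f),
\]
summed over the reduced flows of type $(r^n,\mu)$. Finally, write
$W_{\mu'}(x_1,\ldots,x_r;t)=\sum_\nu w_\nu(t)x^\nu$.

\begin{thm}\label{rank}
For every partition $\mu$ with parts smaller than $r$ and every $j\ge0$,
\begin{multline*}
\sum_{n\ge0}q^{-jn}g_{\mu,n}=\frac{b_\mu(q)}{b_\mu(t)}\sum_{\nu,\beta}
\frac{w_\nu(t)\,(q)_j}{(q)_{\beta_1}\cdots(q)_{\beta_r}}\\
\times q^{k(\|\nu\|^2-\|\mu'\|^2)/2+\beta\cdot\nu+(\|\beta\|^2-j^2)/2}\,
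\Pi_M(k\nu+k\rho+\beta),
\end{multline*}
where $\beta\in\Z_{\ge0}^r$ has sum $j$.
\end{thm}

The left side is a manifestly positive multiple series with $r$ free parameters, namely $j$ and
the multiplicities of the parts of $\mu$. The right side is a finite combination of products.
For $\mu=\emptyset$ and $j=0$ it is the single product treated in \cite{HLO} for the pair
$(r,M-r)$, and we claim no novelty for that case.

There is also a finite version. Let $Y$ be the set of $y\in\Z^r$ with sum $\binom r2$ that are
congruent modulo $r$ to a permutation of $\rho$. Let $\sgn(y)$ be the sign of that permutation,
and let $\delta(y)=(\|y\|^2-\|\rho\|^2)/(2r)$.

\begin{thm}\label{finite}
For every partition $\mu$ with parts smaller than $r$ and every $n\ge0$,
\[
\sum_{n_1=0}^n\frac{g_{\mu,n_1}}{(q)_{n-n_1}}
=\frac{b_\mu(q)}{b_\mu(t)}\sum_\nu w_\nu(t)\sum_{y\in Y}
\frac{\sgn(y)\,t^{\delta(y)}q^{k(\|\nu+\rho-y\|^2-\|\mu'\|^2)/2}}
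{\prod_{i=1}^r(q)_{n+\nu_i+\rho_i-y_i}}.
\]
\end{thm}

For $r=3$, $M=7$ and $\mu=\emptyset$ or $(1)$, the left side is the sum found in \cite{CW} for
the cylindric partitions of profile $(2,1,1)$ or $(3,1,0)$ with entries at most $n$; see
\eqref{gA2}.

Two questions remain open. We expect that no sum with $a>b+c$ lies in $\mathcal R$, but we have
not excluded the exceptional plane in Theorem \ref{main}(iii). Also, our method needs
$M\equiv\pm1\pmod r$, which covers every residue prime to $r$ only when $r=2,3,4,6$.

The proofs compute one specialization of the Hall-Littlewood polynomials in two ways.
Section \ref{prod} obtains the products from orthogonality, as was done with $q$-Hermite
polynomials in \cite{GIS}. Section \ref{sum} obtains the sums from the compositional shuffle
theorem. The idea of using that theorem for Rogers-Ramanujan identities, with one parameter set
to $1$, is due to Huang, Lau and Ono \cite{HLO}, whose paths all have the same size. The new step
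is to allow unequal sizes: the shorter paths produce the linear terms.

\section{Hall-Littlewood polynomials and the product side}\label{prod}

We follow \cite{Mac} for symmetric functions. In particular $P_\lambda(t)$ and
$Q_\lambda(t)=b_\lambda(t)P_\lambda(t)$ are the Hall-Littlewood functions, $e_n=0$ for $n<0$, and
$n(\lambda)=\sum_{i<j}\min(\lambda_i,\lambda_j)=\sum_i\binom{\lambda_i'}2$. For the moment $t$ is
an indeterminate.

The polynomial $W_\kappa(x;t)$ is the Macdonald polynomial $P_\kappa(x;t,0)$. We use the dual
Cauchy identity and the orthogonality relation \cite[VI.5, VI.9]{Mac},
\begin{gather}
\prod_{i=1}^r\sum_{n\ge0}e_nx_i^n=\sum_{\lambda_1\le r}P_\lambda(t)W_{\lambda'}(x;t),
\label{cauchy}\\
\frac{(t;t)_\infty^{r-1}}{r!}\CT\Bigl[W_\kappa(x;t)W_\eta(x^{-1};t)
\prod_{i\ne j}(x_i/x_j;t)_\infty\Bigr]
=\mathbf 1_{\kappa=\eta}\prod_{i<r}(t;t)_{\kappa_i-\kappa_{i+1}},\label{orth}
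\end{gather}
where $\CT$ is the constant term in $x$. We also use the Macdonald identity \cite{Mac72}
\begin{equation}\label{macid}
\sum_{y\in Y}\sgn(y)t^{\delta(y)}x^{\rho-y}
=(t;t)_\infty^{r-1}\prod_{i<j}(x_i/x_j,tx_j/x_i;t)_\infty.
\end{equation}
The case $\mu=\emptyset$ of the next statement is Warnaar's affine Jacobi-Trudi formula \cite{W3}.

\begin{proposition}\label{JT}
If $\lambda=(r^n,\mu)$ and the parts of $\mu$ are smaller than $r$, then
\[
b_\mu(t)P_\lambda(t)=\sum_\nu w_\nu(t)\sum_{y\in Y}\sgn(y)t^{\delta(y)}
\prod_{i=1}^re_{n+\nu_i+\rho_i-y_i}.
\]
\end{proposition}

\begin{proof}
The sum of $\prod_{i<j}(1-x_i/x_j)^{-1}$ over all permutations of the variables is $1$. So in
\eqref{orth} we may replace $\frac1{r!}\prod_{i\ne j}(x_i/x_j;t)_\infty$ by
$\prod_{i<j}(x_j/x_i,tx_i/x_j;t)_\infty$. Multiply \eqref{cauchy} by this last product, by
$(t;t)_\infty^{r-1}$, and by $W_{\lambda'}(x^{-1};t)=(x_1\cdots x_r)^{-n}W_{\mu'}(x^{-1};t)$.
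The constant term on the right is $b_\mu(t)P_\lambda(t)$. By \eqref{macid} with $x$ inverted, the
constant term on the left is the stated sum.
\end{proof}

The sum has finitely many nonzero terms, so we may now return to $t=q^\epsilon$. Let $\varphi$ be
the $\Q(q)$-algebra homomorphism from symmetric functions to $\Q(q)$ given by
\[
\varphi(e_n)=q^{k\binom n2}/(q)_n.
\]
For fixed $\mu$, define
\begin{equation}\label{defF}
F_n=q^{-k\,n(\lambda)}b_\mu(q)\,\varphi(P_\lambda(t))\quad\text{with }\lambda=(r^n,\mu),
\qquad G(z)=(z;q)_\infty\sum_{n\ge0}F_nz^n.
\end{equation}

\begin{cor}\label{bos}
The right side of Theorem \ref{finite} is $F_n$. For $j\ge0$, the series $G(q^{-j})$ converges in
$\Q((q))$ to the right side of Theorem \ref{rank}.
\end{cor}

\begin{proof}
The first claim follows by applying $\varphi$ to Proposition \ref{JT}. For the second, note that
\[
\epsilon\delta(y)+\tfrac k2\|\nu+\rho-y\|^2
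=M\delta(y)+\tfrac k2\|\nu\|^2-k(\nu+\rho)\cdot(y-\rho).
\]
Expand the $i$th denominator by Euler's identity, which gives for every integer $l$
\[
\frac1{(q)_l}=\frac{(q^{l+1};q)_\infty}{(q)_\infty}
=\frac1{(q)_\infty}\sum_{\beta_i\ge0}
\frac{(-1)^{\beta_i}q^{\binom{\beta_i+1}2+l\beta_i}}{(q)_{\beta_i}}.
\]
The quadratic part of the total exponent is
$\frac M{2r}\|y\|^2-\beta\cdot y+\frac12\|\beta\|^2$, which is positive definite since $M>r$.
We may therefore sum over $y$ first, using \eqref{macid} with $t$ replaced by $q^M$. The result is
$F_n=\sum_{j\ge0}c_jq^{nj}$, where $c_j\to0$ and
\[
c_j=\frac{(-1)^j\,b_\mu(q)}{(q)_\infty b_\mu(t)}\sum_{\nu}\sum_{|\beta|=j}
\frac{w_\nu(t)\,q^{k(\|\nu\|^2-\|\mu'\|^2)/2+\beta\cdot\nu+(\|\beta\|^2+j)/2}}
{(q)_{\beta_1}\cdots(q)_{\beta_r}}\,\Pi_M(k\nu+k\rho+\beta).
\]
Hence $G(z)=\sum_jc_j\prod_{i\ge0,\,i\ne j}(1-zq^i)$. In each product the coefficient of $z^n$ is
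divisible by $q^{\binom n2}$, so $z=q^{-j}$ may be substituted term by term. One term survives,
and it equals $(-1)^jq^{-\binom{j+1}2}(q)_j(q)_\infty c_j$.
\end{proof}

\section{The sum side}\label{sum}

The theorems will follow from a positive formula for the same specialization.

\begin{thm}\label{HL}
For every partition $\lambda$ with parts at most $r$,
\[
\varphi(P_\lambda(t))=\frac{q^{k\,n(\lambda)}}{b_\lambda(q)}\sum_fq^{E(f)}\Gamma(f),
\]
summed over all flows of type $\lambda$.
\end{thm}

We first recall the results that we need. In plethystic notation, Jing's operator is
$\mathbf H_a(t)F=[z^a]\,F[X-(1-t)/z]\sum_ih_iz^i$. The function
$\mathbf H_{\lambda_1}(t)\cdots\mathbf H_{\lambda_N}(t)1$ is the image of $Q_\lambda(t)$ under
$p_i\mapsto p_i/(1-t^i)$ \cite{Jing}. Put $\mathbf B_a=\omega\mathbf H_a(q)\omega$ and
$\mathbf C_a=(-q)^{1-a}\mathbf H_a(1/q)$. For a composition $\gamma$, put
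$\mathbf C_\gamma=\mathbf C_{\gamma_1}\mathbf C_{\gamma_2}\cdots$, and likewise for $\mathbf B$.
Haglund, Morse and Zabrocki \cite{HMZ} showed that for $a,b\ge1$,
\begin{equation}\label{BC}
\mathbf B_a\mathbf C_b=q\,\mathbf C_b\mathbf B_a,\qquad
\mathbf B_a1=e_a=\sum_{|\gamma|=a}\mathbf C_\gamma1.
\end{equation}

A \emph{Dyck path} starts and ends at level $0$ and has no negative level. Its size is its number
of up steps. Let $\dinv(\pi)$ count the pairs formed by a down step ending at a level $\ell$ and a
later up step starting at a level $a$, with $a\le\ell\le a+m$. This is the usual condition
$m\cdot\mathrm{leg}\le\mathrm{arm}\le m(\mathrm{leg}+1)$. For $F$ homogeneous of degree $n$, let
$\psi(F)=\langle\nabla^mF,e_n\rangle$, where $\nabla$ is the Bergeron-Garsia operator with
parameters $(q,1)$. The compositional shuffle theorem, conjectured in \cite{HMZ,BGLX} and proved in
\cite{CM,Mel}, gives for the $mn\times n$ rectangle
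\begin{equation}\label{shuffle}
\psi(\mathbf C_\gamma1)=\sum_\pi q^{\dinv(\pi)}.
\end{equation}
The sum is over the Dyck paths whose returns to level $0$ cut them into pieces of sizes
$\gamma_1,\gamma_2,\ldots$, in this order.

Arrange the parts of $\lambda$ as $s_1\le\cdots\le s_N$ if $\epsilon=1$, and as
$s_1\ge\cdots\ge s_N$ if $\epsilon=-1$. A \emph{family} is a sequence $(\pi_1,\ldots,\pi_N)$ of
admissible paths of these sizes. Let $\pi_1\cdots\pi_N$ be their concatenation, and let
$z(\pi_i)$ be the number of returns of $\pi_i$ to level $0$.

\begin{lemma}\label{L1}
With sums over all families,
\[
b_\lambda(q)\varphi(P_\lambda(t))=
\begin{cases}
\sum q^{\dinv(\pi_1\cdots\pi_N)+\sum_i(N-i)z(\pi_i)}&\text{if }\epsilon=1,\\[3pt]
q^{\sum_s\binom{N_s}2}\sum q^{\dinv(\pi_1\cdots\pi_N)}&\text{if }\epsilon=-1.
\end{cases}
\]
\end{lemma}

\begin{proof}
At the parameters $(q,1)$, the operator $\nabla$ has the eigenbasis
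$\prod_ih_{\kappa_i}[X/(1-q)]$ with eigenvalues $q^{\sum_i\binom{\kappa_i}2}$ \cite{GH}, so it is
multiplicative. The map $F\mapsto\langle F,e_{\deg F}\rangle$ is the homomorphism
$p_i\mapsto(-1)^{i-1}$, and it sends $h_n[X/(1-q)]$ to $q^{\binom n2}/(q)_n$. Let $\iota$ be the
homomorphism $p_i\mapsto(-1)^{i-1}p_i/(1-q^i)$. Since $\iota(e_n)=h_n[X/(1-q)]$, we have
$\varphi=\psi\circ\iota$.

Jing's formula gives $\iota(Q_\lambda(q))=\mathbf B_\lambda1$ and
$\iota(Q_\lambda(1/q))=(-q)^{-N}\mathbf C_\lambda1$. The case $\epsilon=-1$ now follows from
\eqref{shuffle} and $b_\lambda(1/q)=(-q)^{-N}q^{-\sum_s\binom{N_s}2}b_\lambda(q)$. For
$\epsilon=1$, equation \eqref{BC} shows that
$\mathbf B_a\mathbf C_\gamma1=q^{l}\sum_{|\eta|=a}\mathbf C_\gamma\mathbf C_\eta1$ when $\gamma$
has $l$ parts. Apply this for $a=s_1,\ldots,s_N$ in turn, and use \eqref{shuffle}.
\end{proof}

Next we rewrite $\dinv$ in the manner of the sweep map \cite{ALW}. For any collection of steps,
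let $J$ be the number of pairs of an up step ending at some $v$ and a down step ending at some
$v'$, with $v\prec v'$.

\begin{lemma}\label{L2}
A Dyck path $\pi$ of size $n$ satisfies $\dinv(\pi)+J(\pi)=m\binom n2$.
\end{lemma}

\begin{proof}
Let the $i$th up step start at level $a_i$, and put $I_i=\{a_i,\ldots,a_i+m-1\}$. For each
$\ell\in I_i$, match this up step with the first later down step that ends at level $\ell$. Every
down step is matched exactly once. For $i<j$, the down steps matched with $i$ and ending at levels
$\ell\ge a_j$ come before the $j$th up step.

Hence the pair $i<j$ contributes $|I_i\cap[a_j,a_j+m]|$ to $\dinv$. To $J$ it contributes
\[
|\{\ell\in I_i:\ell>a_j+m\}|+|\{\ell\in I_j:\ell\ge a_i+m\}|.
\]
The last set has as many elements as $\{\ell\in I_i:\ell<a_j\}$, so the total is $|I_i|=m$. An up
step contributes nothing with its own matched steps.
\end{proof}

The key step is to slide the concatenated paths back on top of one another. For real numbers
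$\tau_1<\cdots<\tau_N$ with nonintegral differences, translate each $\pi_i$ horizontally by
$\tau_i$. If $\epsilon=1$, also give each path an extra up step ending at its starting point. Let
$J_\tau$ be the value of $J$ on all these steps, and let $Z(\tau)=\sum q^{-J_\tau}$, summed over
all families.

\begin{lemma}\label{L3}
Suppose that a single difference $\tau_j-\tau_i$, with $i<j$, increases through an integer
$h\ge1$. Then $Z(\tau)$ is multiplied by $q$ if $\epsilon=1$ and $h\le\min(s_i,s_j)$, or if
$\epsilon=-1$ and $h<\min(s_i,s_j)$. Otherwise it is unchanged.
\end{lemma}

\begin{proof}
Look at the two paths when $\tau_j-\tau_i=h$. By the ordering of the sizes, the start and end of
$\pi_j$ are strictly to the right of the start and end of $\pi_i$, respectively. The only pairs of
steps that change order are those ending at a common vertex of the two paths. Before the crossing,
such a vertex contributes to $J_\tau$ if $\pi_j$ enters by an up step and $\pi_i$ by a down step.
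After the crossing, it contributes in the opposite case.

If $h$ is outside the stated range, no vertex is entered by both paths. Suppose that $h$ is in the
range. The paths meet, because $\pi_j$ starts weakly below $\pi_i$ and visits the last column of
$\pi_i$, where $\pi_i$ descends to level $0$. If the first common vertex is the start of $\pi_j$,
then $\epsilon=1$, and $\pi_j$ enters by its extra step while $\pi_i$ enters by a down step.
Otherwise $\pi_j$ lies strictly below $\pi_i$ until they meet. The first common vertex is then the
highest vertex of $\pi_j$ in its column. Again $\pi_j$ enters by an up step and $\pi_i$ by a down
step.

Now exchange the portions of the two paths between their first and last common vertices. This is
an involution on families; when $\epsilon=-1$, both portions have positive level throughout. It
exchanges the incoming steps at every common vertex except the first, and it preserves the multiset
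of all steps. So $J_\tau$ of the new family after the crossing is one less than $J_\tau$ of the old
family before it.
\end{proof}

\noindent{\bf Proof of Theorem \ref{HL}.}
Let $\tau=\theta\tau^0$, where $\tau^0$ has increasing coordinates that are linearly independent
over $\Q$. As $\theta$ runs from $0^+$ to $\infty$, the crossings occur one at a time. By
Lemma \ref{L3}, they multiply $Z$ by $q^{n(\lambda)}$ if $\epsilon=1$, and by
$q^{n(\lambda)-\binom N2}$ if $\epsilon=-1$.

For large $\theta$, the original steps contribute $J(\pi_1\cdots\pi_N)$ to $J_\tau$. The extra
steps, if present, contribute $Nm|\lambda|-\sum_i(N-i)z(\pi_i)$. For small $\theta$, the extra
steps contribute $Nm|\lambda|$ and the original steps contribute $\sum_{v\prec v'}u_vd_{v'}+I$.
Here $u$ and $d$ refer to the flow of the untranslated family, and $I$ counts the triples $(v,i,j)$
with $i<j$ such that $\pi_i$ enters $v$ by an up step and $\pi_j$ by a down step.
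Lemmas \ref{L1} and \ref{L2} now give
\begin{equation}\label{near}
b_\lambda(q)\varphi(P_\lambda(t))=q^{m\binom{|\lambda|}2+n(\lambda)+\Delta}
\sum_{\text{families}}q^{-\sum_{v\prec v'}u_vd_{v'}-I},
\end{equation}
where $\Delta=0$ if $\epsilon=1$, and $\Delta=\sum_s\binom{N_s}2-\binom N2$ if $\epsilon=-1$.
We claim that for each flow $f$,
\begin{equation}\label{fibre}
\sum_{\text{families with flow }f}q^{-I}=q^{-\Delta-\sum_vu_vd_v}\,\Gamma(f).
\end{equation}

For $\epsilon=1$, build the paths backwards from their ends. At each vertex $v\ne(0,0)$ we know
which $u_v+d_v$ paths pass through $v$, and we choose freely the $u_v$ that enter by an up step.
Counting inversions, this choice contributes $q^{-u_vd_v}\gauss{u_v+d_v}{u_v}$, which proves
\eqref{fibre}.

For $\epsilon=-1$, two paths that separate must meet again, since they have the same end. The one
that leaves by a down step returns by an up step. If $i<j$ and $s_i>s_j$, there is one further
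meeting, the first, where $\pi_j$ enters by an up step; it does not count towards $I$. So $I$ also
counts the triples $(v,i,j)$ with $i<j$ such that $\pi_i$ leaves $v$ by a down step and $\pi_j$ by
an up step. Building the paths forwards gives $q^{-\sum_vu'_vd'_v}\Gamma(f)$, where $u'_v$ and
$d'_v$ count outgoing steps. Now $\sum_v(u_v^2+d_v^2)=\sum_v(u_v'^2+d_v'^2)$, and
$u_v+d_v=u'_v+d'_v$ except at the starts and the common end. Therefore
$\sum_vu'_vd'_v-\sum_vu_vd_v=\frac12(\sum_sN_s^2-N^2)=\Delta$, which proves \eqref{fibre}.

Finally, substitute \eqref{fibre} into \eqref{near} and use
$\binom{|\lambda|}2=n(\lambda)+\sum_{i<j}\lambda'_i\lambda'_j$. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{rank} and \ref{finite}.}
The only admissible path through $(r,rm)$ is the path $\pi^*$ made of $r$ up steps followed by
$rm$ down steps. So each flow $f$ of type $(r^n,\mu)$ is uniquely the sum of a reduced flow
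$f^\circ$ of some type $(r^{n_1},\mu)$ and $n-n_1$ copies of $\pi^*$. We show that
\begin{equation}\label{top}
E(f)=E(f^\circ),\qquad
\frac{\Gamma(f)}{(q)_n}=\frac{\Gamma(f^\circ)}{(q)_{n_1}(q)_{n-n_1}}.
\end{equation}

Let $\pi$ be an admissible path of size $s$. An up step of $\pi$ starting at level $a$ ends weakly
before, in the order $\prec$, exactly $rm-a-m$ down steps of $\pi^*$. A down step of $\pi$ ending at
$(x,\ell)$ has $\ell<xm$, so it ends weakly after exactly $\lfloor\ell/m\rfloor$ up steps of
$\pi^*$. Use the matching of Lemma \ref{L2} and the identity
$\sum_{\ell=a}^{a+m-1}\lfloor\ell/m\rfloor=a$. We find that the pairs with one step in each path
contribute $(r-1)ms$ to $\sum_{v\preceq v'}u_vd_{v'}$. Taking $\pi=\pi^*$ and halving shows that
$\pi^*$ alone contributes $m\binom r2$. Adding $\pi^*$ to a flow of type $\lambda$ therefore
increases both terms of $E$ by $m(r-1)|\lambda|+m\binom r2$, and $E$ is unchanged.

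In $\Gamma(f)$, each vertex $(i,im)$ with $i\ge1$ carries the same flow as its incoming edge. Each
vertex $(r,\ell)$ with $\ell\ge1$ carries the same flow as its outgoing edge. So the vertices and
edges of $\pi^*$ contribute $(q)_N(q)_n/(q)_{n-n_1}$. All other vertices and edges contribute the
same for $f$ and $f^\circ$. This proves \eqref{top}.

By \eqref{defF}, Theorem \ref{HL} and \eqref{top}, we have
$F_n=\sum_{n_1}g_{\mu,n_1}/(q)_{n-n_1}$. Equivalently, $G(z)=\sum_ng_{\mu,n}z^n$. Both theorems now
follow from Corollary \ref{bos}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(ii).}
Take $r=3$, $k=2$, $\epsilon=1$ and $\mu=(2^c,1^b)$, and put $N=n+b+c$. A reduced flow of type
$(3^n,\mu)$ is given by the free choices $i=u_{(2,1)}\in[0,n+c]$ and $l=u_{(3,1)}\in[0,n]$. Its only
down steps ending at a positive level are counted by $d_{(2,1)}=n+c-i$ and $d_{(3,1)}=n-l$. Hence
$\Gamma=\gauss{n+c}i\gauss nl$ and, with $n_2=i+l$,
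\begin{align*}
E&=N(2n+c)+n(n+c)-(n+c-i)(N+i)-(n-l)(N+i+l)\\
&=n^2+n_2^2-nn_2+cn+bn_2+l(n+c-i).
\end{align*}
The $q$-Chu-Vandermonde sum gives
\begin{equation}\label{gA2}
g_{\mu,n}=\sum_{n_2}\frac{q^{n^2+n_2^2-nn_2+cn+bn_2}}{(q)_n}\gauss{2n+c}{n_2}.
\end{equation}
Now apply Theorem \ref{rank} with $j=c-a$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(i).}
The two $q$-Pascal rules give
\begin{align}
S(a,b,c+1)&=S(a,b,c)+q^{b+c+1}S(a+1,b+1,c),\label{P1}\\
S(a,b,c+1)&=S(a,b+1,c)+q^{b+1}S(a-1,b+2,c).\label{P2}
\end{align}
From these we obtain
\begin{align}
S(a,b,c)&=S(a,b-1,c+1)-q^bS(a-1,b+1,c),\label{Ra}\\
S(a,b,c)&=S(a,b+1,c)+q^{b+1}S(a-1,b+2,c)-q^{b+c+1}S(a+1,b+1,c).\label{Rb}
\end{align}
Both recurrences preserve the condition $a\le b+c$. Suppose first that $b\ge0$. If $a\le c$, then
(ii) applies. If $c<a\le b+c$, then $b\ge1$ and \eqref{Ra} lowers $a-c$, so induction applies. For
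$b<0$, use \eqref{Rb} and descending induction on $b$. \qed

\medskip
To recover \eqref{five}, observe that (ii) has a single nonzero term for each of $S(0,0,0)$,
$S(0,1,0)$ and $S(1,0,1)$. The other two identities follow from \eqref{ex}, \eqref{P1} and
\eqref{Ra}:
\begin{align*}
S(1,1,0)&=S(1,0,1)-qS(0,2,0)=R_1,\\
S(0,1,1)&=S(0,1,0)+q^2S(1,1,1)-q^4S(0,3,0)=R_3.
\end{align*}

\noindent{\bf Proof of Theorem \ref{main}(iii).}
Call $a-b-c$ the \emph{excess} of $S(a,b,c)$, and put $T_d=S(d,0,0)$. Cancelling a factor
$1-q^{n_1}$ gives a third relation,
\begin{equation}\label{P3}
S(a,b,c)-S(a+1,b,c)=q^{a+1}S(a+2,b-1,c+2).
\end{equation}
Fix $d$, and let $\equiv$ denote equality up to a $\Z[q,q^{-1}]$-combination of sums of excess less
than $d$. Relations \eqref{P2} and \eqref{Rb} show that
\begin{equation}\label{diag}
S\equiv\pm q^{i}T_d\quad\text{for some $i\in\Z$, whenever $S$ has excess $d$.}
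\end{equation}
They also give $S(d-1,-1,0)\equiv-T_d$, $S(d,-1,0)\equiv T_d-T_{d+1}$ and
$S(d+1,-2,2)\equiv T_{d+1}$. Relation \eqref{P3} at $(d-1,-1,0)$ therefore reads
\begin{equation}\label{two}
(1-q^d)T_{d+1}\equiv2T_d.
\end{equation}

We shall test these relations against a linear functional. First, $R_1,\ldots,R_4$ are linearly
independent over $\Q(q)$. Indeed, with $x=q^{1/28}$, the generalized eta quotients $x^{19}R_1$,
$x^7R_2$, $x^3R_3$ and $x^{-1}R_4$ are invariant under a subgroup of finite index in
$\mathrm{SL}_2(\Z)$. A dependence would give a polynomial equation for $x$ whose coefficients are
constant combinations of these four functions. Since $x$ takes infinitely many values on each
orbit, all these coefficients vanish. The four functions have different leading exponents, so the
dependence is trivial.

Let $\xi=e^{2\pi i/7}$ and $(\xi_1,\xi_2,\xi_3)=(\xi,\xi^2,\xi^4)$. The elementary symmetric
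functions of this triple are $\alpha,\bar\alpha,1$, where $\alpha^2+\alpha+2=0$ and
$\alpha\bar\alpha=2$. For $\zeta\in\Z^3$ put $A(\zeta)=\det(\xi_i^{\zeta_j})$ and
$\chi(\zeta)=2\operatorname{Re}(A(\zeta)/A(\rho))$. This is an integer, because
$A(\zeta)/A(\rho)\in\Z[\alpha]$. Note that $A(\rho)$ is purely imaginary.

Both $\chi(\zeta)$ and, up to powers of $q$, $\Pi_7(\zeta)$ change sign when we transpose two
coordinates or negate $\zeta$. Both are unchanged when we add $(1,1,1)$, or add $7$ to one
coordinate. Both vanish if two coordinates agree modulo $7$. Every other $\zeta$ is carried by these
operations to one of $(2,1,0)$, $(3,2,0)$, $(4,3,0)$, $(4,2,0)$, where $\Pi_7$ equals
$R_1,\ldots,R_4$. Choose a $\Q(q)$-linear map $L:\Q((q))\to\Q(q)$ with
$L(\Pi_7(\zeta))=\chi(\zeta)$ at these four points. Then $L(\mathcal R)\subseteq\Z[q,q^{-1}]$, and
$L(\Pi_7(\zeta))|_{q=1}=\chi(\zeta)$ for every $\zeta$.

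At $q=1$ we have $W_{(b+c,c,0)}=e_1^be_2^c$. Squaring permutes the $\xi_i$ cyclically, so
$A(2\rho)=A(\rho)$. In its range, (ii) thus gives
\begin{equation}\label{value}
L(S(a,b,c))|_{q=1}=2\operatorname{Re}(\alpha^{b}\bar\alpha^{c}\alpha^{c-a})
=2^c(\alpha^{b-a}+\bar\alpha^{b-a}).
\end{equation}
The right side satisfies \eqref{P1}, \eqref{P2} and \eqref{P3} at $q=1$, since
$\alpha^3=2-\alpha=\alpha^2+4$. By the proof of (i), formula \eqref{value} holds whenever the excess
is at most $0$.

Suppose now that $\mathcal R$ contains sums $S$ and $S'$ of excesses $0<d<d'$. We claim that $L$ is
regular at $q=1$ on all sums of excess at most $d'$. If not, let $d_0\ge1$ be the least excess at
which a pole occurs. By \eqref{diag}, $L(T_{d_0})$ has a pole. By \eqref{diag} and \eqref{two}, the
pole orders of $L(T_{d_0}),L(T_{d_0+1}),\ldots$ strictly increase. Then \eqref{diag} gives $L(S')$ a
pole, which is impossible.

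We may therefore apply $L$ and set $q=1$ in \eqref{diag} and \eqref{two} for each excess
$1,\ldots,d'-1$. The left side of \eqref{two} vanishes, so the values at each such excess are
determined by those at smaller excess. By induction, \eqref{value} holds for all excesses less than
$d'$. For $S=S(a,b,c)$ this says that
\[
L(S)|_{q=1}=2^{-d}(\alpha^{c+d}+\bar\alpha^{c+d}).
\]
The equation $\alpha^2=-\alpha-2$ shows that $\alpha^n+\bar\alpha^n$ is odd for every $n\ge1$. So
$L(S)|_{q=1}$ is not an integer, contradicting $S\in\mathcal R$. \qed

\end{document}
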